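\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\allowdisplaybreaks

\begin{document}
\title[Forced returns of bounded analytic maps]{Forced returns of bounded analytic maps, Wall fractions of every order and the $ABC$--flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the first $n$ derivatives of a real analytic map, bounded in a strip, force it to return to its initial value. Tsygvintsev gave a sufficient condition for $n=2$, which covers one fifth of the admissible data. We give a necessary and sufficient condition for every $n$, with optimal bounds on the return time. We prove that the proportion of data which do not force a return has exact order $n^{-3/8}$, or $n^{-3/16}$ for returns in positive time. For the $ABC$--flow, the condition detects the return of almost every point of a Poincar\'e section.
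\end{abstract}

\maketitle

\section{Introduction}

Wall's $g$--fractions \cite{W} entered the study of return times through the papers \cite{T,T2} of Tsygvintsev. His method uses the fraction of order two. Our aim is to solve the underlying problem at every order and to measure how much each order can detect. We first recall the results that will be needed.

Let $\mathbb A$ be the class of functions $\theta$ holomorphic in the strip $|\mathrm{Im}\,z|<\pi$, real on $\mathbb R$, with $|\theta|<1$. Other widths and bounds reduce to these by scaling. A \emph{return} is a real $\tau\ne0$ with $\theta(\tau)=\theta(0)$. Every $\theta\in\mathbb A$ has a representation \cite{T}
\begin{equation}\label{wall}
\frac{1+\theta(z)}{1-\theta(z)}=\mu\,e^{z/2}g(e^z-1),\qquad
g(x)=\cfrac{1}{1+\cfrac{g_1x}{1+\cfrac{(1-g_1)g_2x}{1+\cdots}}}\,,
\end{equation}
with $\mu>0$ and $g_k\in[0,1]$. The coefficient $g_k$ depends only on $\theta(0),\dots,\theta^{(k)}(0)$.

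\begin{theorem}[Tsygvintsev \cite{T}]\label{old}
If $0<g_1<1/2$, $0<g_2<1$ and
\begin{equation}\label{D2}
g_1^2\ge4(1-g_1)^2g_2(1-g_2),
\end{equation}
then $\theta$ has a return, with an explicit bound on the return time.
\end{theorem}

He deduced that a set of positive measure in a Poincar\'e section of the $ABC$--flow returns to that section. We improve these results in three ways.
\begin{itemize}
\item Theorem \ref{crit} gives a necessary and sufficient condition of every order $n$, and the best bounds on the first return time.
\item Theorem \ref{main}, our main result, finds up to absolute constants the proportion of data of order $n$ that fail to force a return, uniformly in the time interval. The proportion that force a return rises from $1/5$ at $n=2$ to $1-O(n^{-3/8})$, and this rate is exact.
\item Theorem \ref{abcthm} replaces positive measure by full measure in the application, with a rate.
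\end{itemize}

Let $\cS$ be the class of functions holomorphic in the unit disc, real on $(-1,1)$, with modulus at most $1$. Schur's algorithm attaches to $\varphi=\varphi_0\in\cS$ functions $\varphi_k\in\cS$ and parameters $\gamma_k=\varphi_k(0)$ by
\begin{equation}\label{schur}
\varphi_k(w)=\frac{\gamma_k+w\varphi_{k+1}(w)}{1+\gamma_kw\varphi_{k+1}(w)}\,.
\end{equation}
It stops if $|\gamma_k|=1$. For $\gamma=(\gamma_0,\dots,\gamma_{n-1})$, let $\Phi[\gamma;h]$ be the function $\varphi_0$ obtained from $\varphi_n=h$.

\begin{theorem}[Schur \cite{S}]\label{schurthm}
The $k$--th Taylor coefficient of $\varphi$ is $\gamma_k\prod_{j<k}(1-\gamma_j^2)$ plus a polynomial in $\gamma_0,\dots,\gamma_{k-1}$. If $\gamma\in(-1,1)^n$, the elements of $\cS$ with the corresponding first $n$ coefficients are exactly the $\Phi[\gamma;h]$, $h\in\cS$.
\end{theorem}

By the Schwarz lemma, any two of these functions differ by at most $2|w|^n$.

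The exponents come from the series $F(w)=\sum_{j\ge0}\xi_jw^j$, where the $\xi_j$ are independent standard real Gaussian variables.

\begin{theorem}[FitzGerald, Tribe and Zaboronski \cite{FTZ}]\label{ftz}
There is $\kappa>0$ such that, as $\epsilon\downarrow0$,
\[
\PP\big(F\text{ has no zero in }[-1+2\epsilon,1-2\epsilon]\big)=(\kappa+o(1))\,\epsilon^{3/8}.
\]
\end{theorem}

The power law for random polynomials without real zeros is due to Dembo, Poonen, Shao and Zeitouni \cite{DPSZ}. Its exponent was computed by Poplavskyi and Schehr \cite{PS} and in \cite{FTZ}. Gebert and Poplavskyi \cite{GP} studied the analogous question for truncated orthogonal matrices. Truncated ensembles are also described by independent Schur parameters \cite{KK}, with laws different from ours, and a Gaussian limit in the complex case is studied in \cite{LLN}. Our task is to transfer Theorem \ref{ftz} through the nonlinear recursion \eqref{schur}, up to the points $w=\pm1$, losing only a constant factor.

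\section{Functions bounded in the complex strip}

Fix $\theta_0\in(-1,1)$. The formulas
\begin{equation}\label{disc}
w=\tanh\frac z4,\qquad \frac{\theta(z)-\theta_0}{1-\theta_0\theta(z)}=w\varphi(w)
\end{equation}
give a bijection between $\{\theta\in\mathbb A:\theta(0)=\theta_0\}$ and $\cS$. Returns correspond to the nonzero real zeros of $\varphi$. The parameters are related to \eqref{wall} by
\begin{equation}\label{gg}
\gamma_k=(-1)^k(1-2g_{k+1}).
\end{equation}
This is the classical correspondence of \cite{W}. To check it, put $x=e^z-1=4w/(1-w)^2$, $\psi_k=(-1)^k\varphi_k$ and $G_k=\frac{(1-w)(1-\psi_k)}{2(1+w\psi_k)}$. Then \eqref{schur} and \eqref{gg} give $g(x)=1/(1+xG_0)$ and $G_k=g_{k+1}/(1+(1-g_{k+1})xG_{k+1})$.

We call $(\theta'(0),\dots,\theta^{(n)}(0))$ the \emph{$n$--jet} of $\theta$. Let $0\le S,T\le\infty$. A jet \emph{forces a return in $[-S,T]$} if every $\theta\in\mathbb A$ with this jet and with $\theta(0)=\theta_0$ has a return in that interval. Put
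\[
a=\tanh(S/4),\qquad b=\tanh(T/4),\qquad J=[-a,b]\cap(-1,1).
\]
As in \cite{T}, we assume $\theta'(0)\ne0$. Changing the sign of $\theta$ if necessary, we take $\gamma_0>0$. We also assume $\gamma\in(-1,1)^n$, since otherwise the jet determines $\theta$. Then a return is \emph{not} forced exactly when some $\Phi[\gamma;h]$ is positive on $J$.

Start from $(P,Q)=(\pm1,1)$ and apply
\[
(P,Q)\mapsto(\gamma_kQ+wP,\;Q+\gamma_kwP),\qquad k=n-1,\dots,0.
\]
This produces polynomials with $\Phi[\gamma;\pm1]=P_n^\pm/Q_n^\pm$, and $Q_n^\pm>0$ on $(-1,1)$. These two functions correspond to the terminating fractions with $g_{n+1}\in\{0,1\}$. Let $\rho_n^\pm$ be the least root of $P_n^\pm$ in $(0,1)$, or $1$ if there is none. Set $\zeta_n^\pm=4\artanh\rho_n^\pm$.

\begin{theorem}\label{crit}
Let $n\ge1$, $\gamma\in(-1,1)^n$ and $\gamma_0>0$.

\noindent a) The first positive return $\tau\in(0,\infty]$ of any $\theta$ with this jet satisfies $\zeta_n^-\le\tau\le\zeta_n^+$, and both bounds are attained. In particular, a return in $[0,T]$ is forced if and only if $P_n^+$ has a root in $(0,b]\cap(0,1)$.

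\noindent b) For even $n$, a return in $[-S,T]$ is forced if and only if $P_n^+$ has a root in $J$.

\noindent c) For odd $n$, a return in $[-S,T]$ is forced if and only if, for every $s\in[-1,1]$, the polynomial $P_{n+1}^+$ built from $(\gamma,s)$ has a root in $J$.
\end{theorem}

\begin{proof}
We use the monotonicity behind the a priori bounds of \cite{T}. The map $y\mapsto(\gamma_k+wy)/(1+\gamma_kwy)$ on $[-1,1]$ is nondecreasing for $w\ge0$ and nonincreasing for $w\le0$. Therefore
\begin{equation}\label{env}
\Phi[\gamma;-1]\le\Phi[\gamma;h]\le\Phi[\gamma;1]
\end{equation}
on $[0,1)$, and on all of $(-1,1)$ if $n$ is even. The three functions equal $\gamma_0>0$ at the origin, and the outer two themselves have the given jet. This proves a) and b).

Let $n$ be odd and suppose $\Phi[\gamma;h]>0$ on $J$. Put $s=h(0)$. By \eqref{env} at the even order $n+1$, the function $\Phi[(\gamma,s);1]$ is positive on $J$. This includes the case $|s|=1$, where $h\equiv s$. Conversely, each $\Phi[(\gamma,s);1]$ has the given $n$--jet. This proves c).
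\end{proof}

\begin{remark}\label{two}
For $n=2$ we have $P_2^+=w^2+(1+\gamma_0)\gamma_1w+\gamma_0$. Its roots lie in the unit disc. They are real exactly when $|\gamma_1|\ge2\sqrt{\gamma_0}/(1+\gamma_0)$, which is \eqref{D2}. So the condition of Theorem \ref{old} is also necessary at order two.
\end{remark}

\begin{remark}
At odd orders a return can be forced on the line without being forced on either half--line. Take $\gamma=(\frac1{20},0,-\frac12)$. On $[0,1)$,
\[
P_3^+=\tfrac1{20}(1-\tfrac w2)+w^2(w-\tfrac12)>\tfrac1{40}-\tfrac1{54}>0.
\]
Hence no positive return is forced, and by symmetry no negative one. Suppose some $\varphi$ with this jet were positive on $(-1,1)$. Its even part would be $\chi(w^2)$, with $\chi\in\cS$ positive on $[0,1)$ and having parameters $\frac1{20},-\frac12$. This contradicts \eqref{env}, because $v^2-\frac{21}{40}v+\frac1{20}<0$ at $v=\frac14$.
\end{remark}

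\section{The proportion of jets that force a return}

The $n$--jets of functions in $\mathbb A$ with $\theta(0)=\theta_0$ form a convex body in $\mathbb R^n$. Let $p_n(S,T)$ be the fraction of its volume occupied by jets that do not force a return in $[-S,T]$.

The map from the jet to the first $n$ Taylor coefficients of $\varphi$ is triangular with constant Jacobian. By Theorem \ref{schurthm}, normalized volume therefore makes $\gamma_0,\dots,\gamma_{n-1}$ independent, with densities proportional to
\begin{equation}\label{law}
(1-\gamma_k^2)^{n-1-k}.
\end{equation}
In terms of the $g_k$ this is the law found by Chang, Kemperman and Studden \cite{CKS}. In particular $p_n$ does not depend on $\theta_0$. Remark \ref{two} gives
\[
1-p_2(\infty,\infty)=\frac32\int_0^1(1-t^2)\Big(1-\frac{2\sqrt t}{1+t}\Big)dt=\frac15 .
\]

In this section $c,C$ denote positive absolute constants that may change from line to line, and $\asymp$ means equality up to such constants.

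\begin{theorem}\label{main}
For all $n\ge1$ and all $S,T\in[0,\infty]$,
\[
p_n(S,T)\asymp\Big[\Big(e^{-S/2}+\frac1n\Big)\Big(e^{-T/2}+\frac1n\Big)\Big]^{3/16}.
\]
In particular $p_n(\infty,\infty)\asymp n^{-3/8}$ and $p_n(0,\infty)\asymp n^{-3/16}$.
\end{theorem}

The proof needs five lemmas. The first two show that Theorem \ref{ftz} is stable under a certain moving barrier. The next two show that $\varphi$ differs from a multiple of $F$ by no more than this barrier. The last one treats the neighbourhood of $\pm1$.

Write $\varepsilon=1-|w|$. For real $\nu\ge1$ put
\begin{gather*}
J_\nu=J\cap\{\varepsilon\ge1/\nu\},\qquad s_\nu(w)=\frac{\nu^{-1/2}}{1-w^2},\\
\omega(\nu)=\big[(1-a+1/\nu)(1-b+1/\nu)\big]^{3/16}.
\end{gather*}
Since $1-a\asymp e^{-S/2}$ and $1-b\asymp e^{-T/2}$, we must prove $p_n\asymp\omega(n)$. The function $\omega$ is decreasing, and
\begin{equation}\label{om}
\omega(\nu)\ge\nu^{-3/8},\qquad \omega(\nu')\le(\nu/\nu')^{3/8}\omega(\nu)\quad(1\le\nu'\le\nu).
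\end{equation}

The process $F(\tanh t)/\cosh t$ has covariance $\sech(t-t')$, so it is stationary. By Theorem \ref{ftz} and monotonicity in $\ell$, it is positive on an interval of length $\ell\ge0$ with probability $\asymp e^{-3\ell/8}$. Hence
\begin{equation}\label{gauss}
\PP(F>0\text{ on }J_\nu)\asymp\omega(\nu).
\end{equation}
Let $G(\nu,M)$ be the event that $F+Ms_\nu>0$ on $J_\nu$. Cameron--Martin shifts are a standard way to handle moving barriers; see \cite{AD}. Here we combine them with the scaling $Ms_\nu=s_{\nu/M^2}$, which keeps the loss bounded in $\nu$.

\begin{lemma}\label{L1}
For $\nu,M\ge1$ we have $\PP(G(\nu,M))\le CM\omega(\nu)$.
\end{lemma}

\begin{proof}
If $\nu<M^2$, this follows from the first inequality in \eqref{om}. Otherwise $G(\nu,M)\subset G(\nu/M^2,1)$. So by \eqref{om} it suffices to bound $R(\nu)=\PP(G(\nu,1))/\omega(\nu)$.

Let $r=1-1/\nu$ and $h(w)=2\nu^{-1/2}/(1-r^2w^2)$. On $J_\nu$ we have $s_\nu\le h\le2s_\nu$. The coefficient sequence of $h$ satisfies $\|h\|_2^2=4/(\nu(1-r^4))\le4$. Let $V$ be the set of functions positive on $J_\nu$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give
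\begin{align*}
\PP(F+h\in V)^2&=\Big(\EE\,\mathbf 1_V(F)\,e^{\langle h,\xi\rangle-\|h\|_2^2/2}\Big)^2\\
&\le e^{\|h\|_2^2}\,\PP(F\in V)\,\PP(F+2h\in V).
\end{align*}
For $\nu\ge16$ the last event is contained in $G(\nu,4)\subset G(\nu/16,1)$. Thus \eqref{om} and \eqref{gauss} yield $R(\nu)^2\le CR(\nu/16)$. Since $R\le16^{3/8}$ on $[1,16]$, induction shows that $R$ is bounded.
\end{proof}

For a real sequence $x$ define
\[
[x]_k=\max_\pm\Big|\sum_{j<k}(\pm1)^jx_j\Big|,\qquad F_l(x;w)=\sum_{j<l}x_jw^j .
\]
With $\beta(t)=\max(t^{1/3},t)$, put
\[
N_\nu=\sup_{k\ge1}\frac{[\xi]_k}{\sqrt\nu\,\beta(k/\nu)},\qquad
Z_q=\sup_{k>q}\ \frac{\sqrt q}{k}\,\max_\pm\Big|\sum_{q\le j<k}(\pm1)^j\xi_j\Big|
\]
for integers $q\ge1$. Doob's inequality on dyadic ranges of $k$ gives $\EE Z_q^2\le C$. Summation by parts, with $\sum_kk|w|^{k-1}=\varepsilon^{-2}$, gives
\begin{equation}\label{tail}
|F(w)-F_q(\xi;w)|\le2Z_qs_q(w)\le4N_qs_q(w).
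\end{equation}

\begin{lemma}\label{L2}
For $\nu,M\ge1$ and $y\ge0$,
\[
\PP\big(G(\nu,M)\cap\{N_\nu\ge y\}\big)\le CMe^{-cy^2}\omega(\nu).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L1} we may take $y\ge1$. Split the indices into blocks $[q,2q)$, $q=1,2,4,\dots$, and the block $\{0\}$, to which we also assign $q=1$. For a given block put $t=q/\nu$. Let $D$ be the event that a sum of $(\pm1)^j\xi_j$ over an initial segment of the block exceeds $c_0y\sqrt\nu\,\beta(t)$ in modulus.

Since $\beta(t/2)\le2^{-1/3}\beta(t)$, we can fix $c_0$ so that $N_\nu\ge y$ implies one of the events $D$. L\'evy's inequality gives
\[
\PP(D)\le C\exp\big(-cy^2\max(t^{-1/3},t)\big).
\]
We claim that
\begin{equation}\label{dec}
\PP(G(\nu,M)\cap D)\le CM(1+t^{-1/2})\,\PP(D)^{1/2}\,\omega(\nu).
\end{equation}
Summing \eqref{dec} over the blocks proves the lemma, because $t$ runs through a geometric progression.

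For the block $\{0\}$, \eqref{dec} follows from $\nu^{1/2}\omega(\nu)\ge1$. For the other blocks, $D$ and $Z_q$ depend only on the $\xi_j$ with $j\ge q$. Note that $s_q=t^{-1/2}s_\nu$ and $\PP(Z_q\le C)\ge1/2$. By independence, \eqref{tail} and Lemma \ref{L1}, every constant $M'\ge1$ satisfies
\begin{align*}
\PP(F_q+M's_\nu>0\text{ on }J_\nu)&\le2\,\PP\big(G(\nu,M'+Ct^{-1/2})\big)\\
&\le C(M'+t^{-1/2})\,\omega(\nu).
\end{align*}
Now condition on $(\xi_j)_{j\ge q}$ and take $M'=M+2Z_qt^{-1/2}$. By \eqref{tail}, the conditional probability of $G(\nu,M)$ is at most $C(M+(1+Z_q)t^{-1/2})\omega(\nu)$. Multiplying by $\mathbf 1_D$ and applying the Cauchy--Schwarz inequality gives \eqref{dec}.
\end{proof}

We return to the parameters with law \eqref{law}, and put
\[
u_k=\artanh\gamma_k,\qquad x_k=\sqrt{2(n-k)}\,u_k .
\]

\begin{lemma}\label{L3}
Let $l\le n/2$, $x=(x_k)_{k<l}$ and $\xi=(\xi_k)_{k<l}$. For every Borel set $V\subset\mathbb R^l$,
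\[
c\,\PP(\xi\in V)\le\PP(x\in V)\le C\,\PP(\xi\in V)+C/n .
\]
\end{lemma}

\begin{proof}
With $r=n-k$, the density of $x_k$ is $I_r^{-1}\sech^{2r}(t/\sqrt{2r})$, where
\[
I_r=\sqrt{2\pi r}\,\Gamma(r)/\Gamma(r+\tfrac12)\in[\sqrt{2\pi},\sqrt{2\pi}\,e^{C/r}].
\]
Since $y^2/2-y^4/12\le\log\cosh y\le y^2/2$, its ratio to the Gaussian density lies between $e^{-C/r}$ and $e^{t^4/(24r)}$. As $r>n/2$, the ratio of the joint densities lies between $c$ and $\exp(\sum_{k<l}x_k^4/(12n))$.

The density of $x_k$ is at most $\sech^2(t/\sqrt2)$, so $\EE x_k^8\le C$. Chebyshev's inequality then gives $\PP(\sum_{k<l}x_k^4>Cn)\le C/n$, which completes the proof.
\end{proof}

Define
\[
K_l(x)=\max_{1\le k\le l}\frac{[x]_k}{\sqrt l\,(k/l)^{1/3}},\qquad m_l(w)=\frac{\sqrt l}{1+l\varepsilon},
\]
and $\Psi_l=\Phi[(\gamma_0,\dots,\gamma_{l-1});0]$. We have $K_l(\xi)\le N_l$, and
\begin{equation}\label{ms}
m_l\le2s_l\ \text{ on }(-1,1),\qquad s_l\le2m_l\ \text{ on }J_l .
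\end{equation}
Summation by parts gives $|F_l(x;w)|\le K_l(x)\sqrt l$, and so
\begin{equation}\label{near}
|F_l(x;w)|\le3K_l(x)m_l(w)\quad\text{if }l\varepsilon\le2 .
\end{equation}

\begin{lemma}\label{L4}
If $l\le n/2$, $K\ge1$ and $K_l(x)\le K$, then on $(-1,1)$
\[
\big|\sqrt{2n}\,\artanh\Psi_l(w)-F_l(x;w)\big|\le e^{CK}\,\frac ln\,m_l(w).
\]
\end{lemma}

\begin{proof}
Replacing $w$ by $-w$ amounts to replacing $x_k$ by $(-1)^kx_k$, so let $w\ge0$. Put $\eta=l/n$ and $\sigma=1/(1+l\varepsilon)$.

We have $\sqrt{2n}\,u_j=\lambda_jx_j$, where $\lambda_j=(1-j/n)^{-1/2}$ is increasing and $0\le\lambda_j-1\le j/n$. Let $E_k=\sum_{j<k}(\lambda_j-1)x_j$ and $U_k=\sum_{j<k}u_j$. Summation by parts gives, for $k\le l$,
\begin{equation}\label{EU}
|E_k|\le2K\eta\sqrt l\,(k/l)^{4/3},\qquad |U_k|\le2K\sqrt\eta\,(k/l)^{1/3}.
\end{equation}

It is convenient to write further Abel sums as expectations. Let $X$ take the value $k\ge1$ with probability $\varepsilon w^{k-1}$, and let $Y=\min(X,l)/l$. Then $\EE Y\le\min(1,1/(l\varepsilon))\le2\sigma$.

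Consider the linear recursion $\bar v_k=u_k+w\bar v_{k+1}$, $\bar v_l=0$. Its solution is $\bar v_k=\EE\,U_{\min(k+X,l)}-U_k$. From \eqref{EU} and Jensen's inequality,
\begin{gather}
|\bar v_k|\le CK\sqrt\eta\,(\sigma+k/l)^{1/3}\le CK,\label{vb}\\
|\sqrt{2n}\,\bar v_0-F_l(x;w)|=|\EE\,E_{\min(X,l)}|\le4K\eta\sqrt l\,\sigma.\label{lin}
\end{gather}

The numbers $v_k=\artanh\varphi_k(w)$ attached to $\Psi_l$ satisfy $v_l=0$ and, by \eqref{schur},
\[
v_k=u_k+\psi(v_{k+1}),\qquad \psi(v)=\artanh(w\tanh v).
\]
Here $\psi'(v)=w/(1+(1-w^2)\sinh^2v)$. Hence $0\le\psi'\le w$ and $|\psi(v)-wv|\le\varepsilon|v|^3e^{2|v|}$. It follows that
\[
|v_k-\bar v_k|\le w|v_{k+1}-\bar v_{k+1}|+\varepsilon|\bar v_{k+1}|^3e^{2|\bar v_{k+1}|}.
\]
Iterating and using \eqref{vb}, we obtain
\[
|v_0-\bar v_0|\le e^{CK}\eta^{3/2}\sum_{k=1}^l\varepsilon w^{k-1}(\sigma+k/l)\le e^{CK}\eta^{3/2}(\sigma+\EE Y).
\]
Multiply by $\sqrt{2n}$ and add \eqref{lin}. Since $\sqrt n\,\eta^{3/2}=\eta\sqrt l$ and $\sqrt l\,\sigma=m_l$, the lemma follows.
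\end{proof}

\begin{lemma}\label{L5}
Let $L\ge1$ and $r\ge120L$, and let $\gamma$ have the law \eqref{law} with $n=r$. With probability at least $c(L)>0$, some $\Phi[\gamma;h]$ is positive at all $w\in(-1,1)$ with $\varepsilon<L/r$.
\end{lemma}

\begin{proof}
Take $h=1$ if $r$ is even and $h(w)=w$ if $r$ is odd. Then $\Phi=\Phi[\gamma;h]$ is a finite Blaschke product with $\Phi(\pm1)=1$. The function $\Phi(-w)$ has parameters $(-1)^k\gamma_k$ and the same $h$. Put
\[
U_j^\pm=\sum_{k<j}(\pm1)^ku_k,\qquad D^\pm=\sum_{j=1}^re^{-2U_j^\pm}.
\]
Differentiating \eqref{schur} gives $\varphi_k'(1)=e^{-2u_k}(1+\varphi_{k+1}'(1))$. Therefore $|\Phi'(\pm1)|\le2D^\pm$.

On the other hand, $|\Phi'(\pm1)|=\sum(1-|w_i|^2)/|1\mp w_i|^2$, the sum being over the zeros $w_i$. A real zero thus satisfies $1-|w_i|\ge1/(2\max D^\pm)$. So it suffices to show that both $D^\pm\le r/(2L)$ with probability at least $c(L)$.

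Let $\Gamma_j,\Gamma_j'$ be independent gamma variables of shape $j$. Each of $D^\pm$ has the law of $D_r$, where $D_0=0$ and $D_j=(\Gamma_j/\Gamma_j')(1+D_{j-1})$. By the usual beta--gamma algebra (compare \cite{CL}), $D_j$ has the law of $\Gamma_j/\Gamma_1'$. Indeed, if this holds for $j-1\geq1$, then $1/(1+D_{j-1})$ is $\mathrm{Beta}(1,j-1)$, and its product with $\Gamma_j'$ is gamma of shape one. Consequently $\PP(D_j>4j)\le1/4$.

Choose an even $q\in[r/(60L),r/(30L)]$. Then
\[
D^\pm=\sum_{j\le q}e^{-2U_j^\pm}+e^{-2U_q^\pm}\tilde D^\pm,
\]
where $\tilde D^\pm$ are independent of $u_0,\dots,u_{q-1}$ and each has the law of $D_{r-q}$. With probability at least $1/2$, both are at most $4r$. Fix $\Lambda$ with $4e^{2-2\Lambda}=1/(4L)$. Since $e^2q\le r/(4L)$, it remains to bound from below the probability that
\begin{equation}\label{drift}
U_j^\pm\ge-1\quad(j\le q),\qquad U_q^\pm\ge\Lambda-1 .
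\end{equation}

By Lemma \ref{L3} we may take $u_k=\xi_k/\sqrt{2(r-k)}$. By Kolmogorov's inequality, all $|U_j^\pm|$ with $j\le q$ are at most $1$ with probability at least $1-2q/r\ge1/2$. Adding $2\Lambda/q$ to each $u_k$ with even $k<q$ carries this event into \eqref{drift}. This is a shift $d$ of $\xi$ with $\|d\|_2^2\le240\Lambda^2L$. The inequality $\PP(\xi\in V+d)\ge e^{-\|d\|_2^2}\,\PP(\xi\in V)^2$, a consequence of Cauchy--Schwarz, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal E$ be the event that some $\Phi[\gamma;h]$ is positive on $J$. By symmetry, $p_n(S,T)=2\PP(\mathcal E)$. Polynomials close to the constant $1/2$ show that $p_n(S,T)\ge p_n(\infty,\infty)>0$. Together with \eqref{om}, this settles any bounded range of $n$, so let $n$ be large.

\emph{Upper bound.} Let $l=\lfloor n/2\rfloor$. On $\mathcal E$ we have $\Psi_l>-2|w|^l$ on $J$. At points of $J$ with $l\varepsilon\ge2$, this gives
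\[
\sqrt{2n}\,\artanh\Psi_l\ge-4\sqrt{2n}\,e^{-l\varepsilon}\ge-Cm_l .
\]
Use Lemma \ref{L4} at these points and \eqref{near} at the others. We find that $x$ belongs to
\[
V=\{x:\ F_l(x;\cdot)+e^{C(1+K_l(x))}m_l>0\text{ on }J\}.
\]
If $\xi\in V$ and $j-1\le N_l<j$, then $G(l,e^{Cj})$ occurs, by \eqref{tail} and \eqref{ms}. Lemmas \ref{L2} and \ref{L3}, with \eqref{om}, give
\[
\PP(\mathcal E)\le C\sum_{j\ge1}e^{Cj-c(j-1)^2}\omega(l)+C/n\le C\omega(n).
\]

\emph{Lower bound.} We first show that there is an absolute $K_0\ge1$ such that, for every even $l\ge2$, the set
\[
V_l=\{x:\ K_l(x)\le K_0,\ F_l(x;\cdot)\ge m_l\text{ on }J\}
\]
satisfies $\PP(\xi\in V_l)\ge c\,\omega(l)$.

By \eqref{gauss} and Lemma \ref{L2}, there is an absolute $y_0\ge1$ such that the event $\{F>0\text{ on }J_l,\ N_l<y_0\}$ has probability at least $c\,\omega(l)$. By \eqref{tail}, \eqref{ms} and \eqref{near}, on this event $\xi$ lies in
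\[
V'=\{x:\ K_l(x)\le y_0,\ F_l(x;\cdot)\ge-8y_0m_l\text{ on }J\}.
\]
Put $\Lambda=16y_0+2$ and add $\Lambda/\sqrt l$ to every coordinate of even index. This increases $K_l$ by at most $\Lambda$, and it increases $F_l$ by
\[
\frac{\Lambda}{\sqrt l}\,\frac{1-w^l}{1-w^2}\ge\frac\Lambda2\,m_l(w).
\]
So the shift maps $V'$ into $V_l$, with $K_0=y_0+\Lambda$. On $V'$ it multiplies the Gaussian density by at least $e^{-\Lambda y_0-\Lambda^2/4}$. This proves the assertion about $V_l$.

Now fix $\eta_0\in(0,1/2]$ with $e^{CK_0}\eta_0\le1/2$, where $C$ is the constant of Lemma \ref{L4}. Choose an even $l\in[\eta_0n/2,\eta_0n]$. By Lemma \ref{L3}, the event $x\in V_l$ has probability at least $c\,\omega(n)$. On this event Lemma \ref{L4} gives
\[
\Psi_l(w)\ge\frac{c}{1+l\varepsilon}\quad\text{on }J .
\]
Hence there is an absolute $L\ge1$ such that $\Psi_l>2|w|^l$ at the points of $J$ with $l\varepsilon\ge L$. Every $\varphi$ with these first $l$ parameters is positive at such points.

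The remaining parameters $\gamma_l,\dots,\gamma_{n-1}$ are independent of $x_0,\dots,x_{l-1}$, and have the law \eqref{law} of order $n-l$. Apply Lemma \ref{L5} with $2L/\eta_0$ in place of $L$. With probability at least $c$, they are the first parameters of a function $\varphi_l$ that is positive wherever $l\varepsilon<L$. As $l$ is even, $\varphi_0(w)$ is a nondecreasing function of $\varphi_l(w)$. So $\varphi_0\ge\Psi_l>0$ at the remaining points of $J$. Thus $\PP(\mathcal E)\ge c\,\omega(n)$.
\end{proof}

\section{Applications to the $ABC$--flow}

For $A,B,C>0$, consider on the torus $(\mathbb R/2\pi\mathbb Z)^3$ the divergence--free system $\dot x=f(x)$ with
\begin{gather*}
f_1=A\sin x_3+C\cos x_2,\qquad f_2=B\sin x_1+A\cos x_3,\\
f_3=C\sin x_2+B\cos x_1 .
\end{gather*}
Put $\delta=\max\{A+B,B+C,C+A\}$ and $\Pi=\{x_1=0\}$. Let $\tau(p)\in(0,\infty]$ be the first return time of a point $p\in\Pi$ with $f_1(p)\ne0$. We use the flux measure $d\lambda=|f_1|\,dx_2\,dx_3$ on $\Pi$. It has the same null sets as area.

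That $\tau<\infty$ almost everywhere is classical, by the recurrence arguments of Poincar\'e and Kac \cite{Kac}. Particular periodic orbits are constructed in \cite{XYZ,SL}. The question raised by \cite{T} is different: whether a return can be proved from finitely many derivatives at the starting point.

The strip obtained in \cite{T} has half--width at most about $0.6627/\delta$. A comparison argument gives a wider one.

\begin{lemma}\label{strip}
Every real solution extends holomorphically to $|\mathrm{Im}\,t|<\pi/(2\delta)$, and there $\cosh(\mathrm{Im}\,x_j)\le1/\cos(\delta\,\mathrm{Im}\,t)$.
\end{lemma}

\begin{proof}
On a vertical line $t=t_0+is$ we have $|dx_j/ds|\le\delta\cosh(\max_k|\mathrm{Im}\,x_k|)$. So $\max_k|\mathrm{Im}\,x_k|$ is bounded by the solution $y(|s|)$ of $y'=\delta\cosh y$, $y(0)=0$. This solution satisfies $\cosh y=1/\cos\delta s$. The velocity thus stays bounded on compact subintervals of $|s|<\pi/(2\delta)$, and the solution continues along each vertical segment. These continuations agree locally, by uniqueness.
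\end{proof}

Lift the solution through $p$ so that $x_1(0)=0$, and define
\[
\theta(z)=\pm\frac45\sin\Big(\frac12x_1\Big(\frac{z}{3\delta}\Big)\Big),
\]
with the sign of $f_1(p)$. For $|\mathrm{Im}\,z|<\pi$, Lemma \ref{strip} gives $|\theta|\le\frac45\sqrt{3/2}<1$. Hence $\theta\in\mathbb A$ and $\gamma_0>0$. Moreover $\varphi$ is not a finite Blaschke product, so all $|\gamma_k|<1$.

The real zeros of $\theta$ correspond to the visits to $\Pi$. By Theorem \ref{crit},
\[
t_n^-(p)\le\tau(p)\le t_n^+(p),\qquad t_n^\pm=\zeta_n^\pm/(3\delta).
\]
The numbers $t_n^\pm$ are determined by the first $n$ derivatives of $x_1$ at $t=0$. A return is proved at order $n$ as soon as $t_n^+<\infty$.

\begin{theorem}\label{abcthm}
Let $A,B,C>0$ be arbitrary.

\noindent a) For almost every $p\in\Pi$, the bound $t_n^+(p)$ is finite for all large $n$. Moreover $t_n^+-t_n^-=O(\rho^n)$ for every $\rho>\tanh(3\delta\tau(p)/4)$.

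\noindent b) Let $H_n=\frac{2}{3\delta}\log\frac{n}{\log(15n^2)}-\frac1\delta$, and assume $H_n>0$. Then $t_n^+<\tau+1/(n\delta)<\infty$ outside a set of flux at most
\[
\lambda\{\tau>H_n\}+\frac{4\pi^2\delta}{n}\le\frac{8\pi^3}{H_n}+\frac{4\pi^2\delta}{n}.
\]
In particular $\lambda\{t_n^+=\infty\}=o(1/\log n)$.
\end{theorem}

\begin{proof}
The flow map $(p,t)\mapsto x(t)$ is injective on $\{f_1(p)\ne0,\ 0<t<\tau(p)\}$, and its Jacobian has modulus $|f_1(p)|$. Therefore
\begin{equation}\label{kac}
\int_\Pi\tau\,d\lambda\le8\pi^3 .
\end{equation}
The set $\Pi\cap\{f_1=0\}$ has zero area, so the orbits through it fill zero volume. By the same change of variables, almost every first return is transversal. On the set of such points, the return map is injective, locally smooth and preserves $\lambda$.

a) Suppose the first return is transversal. Then $\varphi$ is positive on $[0,w_*)$ and has a simple zero at $w_*=\tanh(3\delta\tau/4)$. For $w_*<\rho<1$, both $P_n^\pm/Q_n^\pm$ are within $2\rho^n$ of $\varphi$ on $[0,\rho]$. Their first positive zeros are therefore $w_*+O(\rho^n)$.

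b) The points whose return has speed $|f_1|<\delta/n$ have flux at most $\lambda\{|f_1|<\delta/n\}\le4\pi^2\delta/n$. Take any other point with $\tau\le H_n$, and put $t_1=\tau+1/(n\delta)$. We have $|\dot x_1|\le\delta$ and
\[
|\ddot x_1|=|AB\cos x_1\cos x_3-BC\sin x_1\sin x_2|\le\delta^2 .
\]
So at time $t_1$ the coordinate $x_1$ has passed the section by an amount between $1/(2n^2)$ and $1/n$. With $w_1=\tanh(3\delta t_1/4)$, this gives
\[
\varphi(w_1)\le-\frac45\sin\frac1{4n^2}\le-\frac4{25n^2}.
\]
Also $1-w_1\ge e^{-3\delta t_1/2}\ge\log(15n^2)/n$, so $2w_1^n\le2/(15n^2)<4/(25n^2)$. Hence $P_n^+(w_1)<0$, and $t_n^+<t_1$. The remaining assertions follow from \eqref{kac}, since integrability of $\tau$ gives $\lambda\{\tau>H\}=o(1/H)$.
\end{proof}

\section{Conclusion}

Theorem \ref{crit} decides, at every order, whether a jet forces a return. Theorem \ref{main} shows how often it does. The proportion of jets that do not force a return in $[0,T]$ decays like $e^{-3T/32}$ until $T=2\log n$, and then stays of order $n^{-3/16}$. Because the criterion is exact, no method using only $n$ derivatives and the bound in the strip can do better.

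This bears on the hope expressed in \cite{T} that continued fractions might overcome the slow convergence of series of Sundman's type. They do prove a return for all but a polynomially small proportion of jets. However, the time scale that they reach grows only logarithmically with the order.

Two questions are left open. We have not shown that $n^{3/8}p_n(\infty,\infty)$ and $n^{3/16}p_n(0,\infty)$ converge. Also, Theorem \ref{main} concerns volume in the space of jets, and we do not claim that the rate in Theorem \ref{abcthm} is optimal for the $ABC$--flow.

\begin{thebibliography}{99}
\bibitem{AD} F. Aurzada, S. Dereich, \emph{Universality of the asymptotics of the one-sided exit problem for integrated processes}, Ann. Inst. H. Poincar\'e Probab. Statist. 49 (2013).
\bibitem{CL} J.-F. Chamayou, G. Letac, \emph{Explicit stationary distributions for compositions of random functions and products of random matrices}, J. Theoret. Probab. 4 (1991).
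\bibitem{CKS} F.-C. Chang, J. H. B. Kemperman, W. J. Studden, \emph{A normal limit theorem for moment sequences}, Ann. Probab. 21 (1993).
\bibitem{DPSZ} A. Dembo, B. Poonen, Q.-M. Shao, O. Zeitouni, \emph{Random polynomials having few or no real zeros}, J. Amer. Math. Soc. 15 (2002).
\bibitem{FTZ} W. FitzGerald, R. Tribe, O. Zaboronski, \emph{Asymptotic expansions for a class of Fredholm Pfaffians and interacting particle systems}, Ann. Probab. 50 (2022); arXiv:2107.14504.
\bibitem{GP} M. Gebert, M. Poplavskyi, \emph{On pure complex spectrum for truncations of random orthogonal matrices and Kac polynomials}, arXiv:1905.03154.
\bibitem{Kac} M. Kac, \emph{On the notion of recurrence in discrete stochastic processes}, Bull. Amer. Math. Soc. 53 (1947).
\bibitem{KK} R. Killip, R. Kozhan, \emph{Matrix models and eigenvalue statistics for truncations of classical ensembles of random unitary matrices}, Comm. Math. Phys. 349 (2017).
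\bibitem{LLN} Y. Li, M. Liu, J. Najnudel, \emph{Bulk limits of the truncated circular beta ensembles}, arXiv:2610.27753.
\bibitem{PS} M. Poplavskyi, G. Schehr, \emph{Exact persistence exponent for the $2d$-diffusion equation and related Kac polynomials}, Phys. Rev. Lett. 121 (2018).
\bibitem{S} I. Schur, \emph{\"Uber Potenzreihen, die im Innern des Einheitskreises beschr\"ankt sind}, J. Reine Angew. Math. 147 (1917).
\bibitem{SL} W. Szumi\'nski, J. Llibre, \emph{Dynamics, periodic orbits and $C^1$ non-integrability of the ABC flow}, arXiv:2609.17449.
\bibitem{T} A. Tsygvintsev, \emph{Bounded analytic maps, Wall fractions and $ABC$--flow}, arXiv:1302.3279.
\bibitem{T2} A. Tsygvintsev, \emph{Continued $g$--fractions and geometry of bounded analytic maps}, J. Dyn. Control Syst.; arXiv:1210.4805.
\bibitem{W} H. S. Wall, \emph{Analytic Theory of Continued Fractions}, Van Nostrand, 1948.
\bibitem{XYZ} J. Xin, Y. Yu, A. Zlato\v s, \emph{Periodic orbits of the ABC flow with $A=B=C=1$}, SIAM J. Math. Anal. 48 (2016).
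\end{thebibliography}

\end{document}
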